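# Equivalence of regular spinor fields with arbitrary mass spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regular spinors fill three classes of the Lounesto classification. For a single mass, Lee has shown that the local fields built from all three are equivalent to the Dirac field. We extend this theorem to arbitrary mass spectra with a gap, where the class may change with the mass, and find the exact limit of its validity. By computing the local algebras, we show that every regular spinor field is a local function of one Dirac field, and that the two are equivalent precisely when a certain length vanishes. All regular spinor fields with a given spectral measure are equivalent to the Dirac field if and only if the symmetrized measure has exponential type zero. Otherwise, each of the three classes contains fields that are equivalent to no Dirac field.

## Introduction

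Dirac's theory assigns a four-component spinor to each state of the electron [1]. Whether other spinors would describe other physics is a question usually posed in terms of the Lounesto classification [2]. A spinor $\lambda$ is called *regular* when its invariants

$$\Omega_1=\bar\lambda\lambda,\qquad \Omega_2=\bar\lambda\gamma^5\lambda \tag{1}$$

do not both vanish. There are three regular classes:

1. $\Omega_1\neq0$, $\Omega_2\neq0$
2. $\Omega_1\neq0$, $\Omega_2=0$
3. $\Omega_1=0$, $\Omega_2\neq0$

It was argued in [3] that only a subclass of the second class gives local fields with Dirac dynamics. Lee [4] then constructed local fields from all three classes and showed that each is a constant matrix times the Dirac field. Fields with a two-fold Wigner degeneracy have been studied in [5, 6].

These works concern a single mass. Kaluza–Klein reductions and large-$N$ limits produce generalized free fields [7] with infinitely many masses. The class can then vary along the spectrum, and no constant matrix removes the variation. We therefore ask: *for which mass spectra are regular spinor fields still equivalent to Dirac fields?*

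We attach to each field $\psi$ a length $T(\psi)\in[0,\infty]$, its depth, and prove three results.

1. Every regular spinor field is a local function of the Dirac field with the same spectrum. It is equivalent to a Dirac field if and only if $T(\psi)=0$.
2. All regular spinor fields with a given spectral measure are equivalent to Dirac fields if and only if the symmetrized measure has exponential type zero. This remains true if we admit only the chiral phases used in [4], and only one prescribed class.
3. An equally spaced tower of masses carries a continuum of mutually inequivalent fields, whose depths we compute.

The theorem of [4] is the case of a point measure.

Generalized free fields in a time slab have been studied since [8]; see also [9, 10]. Closest to our method is the work of Gesteau and Liu [11], who introduced a causal depth and identified its computation with the exponential type problem. Our use of a wave equation with an extra dimension goes back to Dyson [12], and we rely on Poltoratski's solution of the type problem [13–15]. The new feature for spinors is that the depth is not fixed by the mass spectrum. It vanishes for every Dirac field and depends on the chiral phases.

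## Regular spinor fields

**Construction.** We use the gamma matrices of [4] and set $P_\pm=\frac12(1\pm\gamma^5)$. Let $\mu\ne0$ be a positive measure on $[m_0,\infty)$, with $m_0>0$. For each mass we take one spin-half fermion and its antiparticle, with operators normalized to the delta function of $\mu$:

$$\psi(x)=\int d\mu(m)\int\frac{d^3p}{\sqrt{(2\pi)^3\,2E}}\sum_\sigma\left[e^{-ip\cdot x}u_\sigma a_\sigma(\mathbf p,m)+e^{ip\cdot x}v_\sigma b^\dagger_\sigma(\mathbf p,m)\right]. \tag{2}$$

Lorentz covariance fixes the spinors in terms of the Dirac spinors $\xi_\sigma,\zeta_\sigma$ of mass $m$ [4, 16]:

$$u_\sigma=(c_+P_++c_-P_-)\xi_\sigma,\qquad v_\sigma=(d_+P_++d_-P_-)\zeta_\sigma. \tag{3}$$

The coefficients are measurable functions of $m$. They are non-zero because the spinors are regular. We assume that $|c_\pm|^2\mu$ and $|d_\pm|^2\mu$ grow at most polynomially, so that $\psi$ is tempered.

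At spacelike separation the scalar two-point function $\Delta_+(x;m)$ is even. The vanishing of $\{\psi(x),\bar\psi(0)\}$ there requires

$$\int d\mu\,(|c_\pm|^2-|d_\pm|^2)\,\partial_\nu\Delta_+=0,\qquad \int d\mu\;m\,(c_+c_-^*-d_+d_-^*)\,\Delta_+=0. \tag{4}$$

The derivative can be dropped since $\Delta_+$ decays at infinity. As a function of the invariant distance, $\Delta_+$ is the Euclidean propagator. Its integral over a Euclidean hyperplane at distance $z$ is $e^{-mz}/2m$. By uniqueness of the Laplace transform, both brackets in (4) vanish for almost every $m$.

Hence $d_\pm=e^{i\alpha(m)}c_\pm$, and the phase can be absorbed in $b^\dagger$. The most general local field of the form (2) is therefore

$$\psi(x)=\int d\mu(m)\,A(m)\chi_m(x),\qquad A=c_+P_++c_-P_-, \tag{5}$$

where $\chi_m$ is the free Dirac field of mass $m$. We rescale $\mu$ so that $|c_+|^2+|c_-|^2=2$. Then $\mu$ grows at most polynomially, and we call it the spectral measure. The *Dirac field* with this measure is $\chi=\int d\mu\,\chi_m$.

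The class at mass $m$ is set by $\theta(m)=\arg(c_-/c_+)$. It is the second if $\sin\theta=0$, the third if $\cos\theta=0$, and the first otherwise. We call $\psi$ *unimodular* if $|c_\pm|=1$. The fields finally used in [4] are unimodular.

**Local algebras.** For $k$ in $\mathcal K=L^2(\mu)\otimes L^2(\mathbb R^3,\mathbb C^4)$, define

$$\Psi(k)=\int d\mu\,d^3x\;k(m,\mathbf x)^\dagger\chi_m(0,\mathbf x).$$

These operators satisfy $\{\Psi(k),\Psi(k')^\dagger\}=\langle k,k'\rangle$ and $\|\Psi(k)\|=\|k\|$. With their adjoints, they act irreducibly on Fock space. If $H_m$ is the Dirac Hamiltonian and $f$ is a test function, then

$$\psi(f)=\int d^4x\,f^\dagger\psi=\Psi(Jf),\qquad (Jf)(m)=\int dt\,e^{itH_m}A(m)^\dagger f(t,\cdot). \tag{6}$$

Since $|H_m|\ge m$, integration by parts shows that $\|(Jf)(m)\|$ decays faster than any power of $m$. Thus $Jf\in\mathcal K$.

For a region $O$, let $\mathcal K_\psi(O)$ be the closure of the set of $Jf$ with $f$ supported in $O$. Let $\mathfrak F_\psi(O)$ be the von Neumann algebra generated by the corresponding fields. We call two fields *equivalent* if a single unitary operator maps the algebra of every double cone for one field onto that for the other. By covariance it suffices to compute these algebras for $O_r=\{|t|+|\mathbf x|<r\}$.

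For $a>0$, let $\mathcal N_\pm(a)$ be the space of $g\in L^2(\mu)$ such that

$$\int d\mu\;g\,c_\pm\cos ms=0,\qquad \int d\mu\;g\,c_\mp\sin ms=0\qquad(|s|<a), \tag{7}$$

as distributions in $s$. These spaces shrink as $a$ grows. The depth is

$$T(\psi)=\sup\{a:\mathcal N_+(a)\neq\{0\}\}, \tag{8}$$

with $T=0$ if the set is empty.

In (8) we may require $g$ to be *rapidly decreasing*, meaning $m^ng\in L^2(\mu)$ for all $n$. To see this, multiply $g$ by the Fourier transform of an even test function close to the delta function. The product is non-zero and rapidly decreasing, and it satisfies (7) on a slightly smaller interval. For such $g$, differentiating (7) shows that $g\mapsto mg$ maps $\mathcal N_\pm(a)$ into $\mathcal N_\mp(a)$. So both spaces are trivial for $a>T$, and both are non-trivial for $a<T$.

We claim that $k\in\mathcal K$ is orthogonal to $\mathcal K_\psi(O_r)$ if and only if

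$$P_\pm k(\cdot,\mathbf x)\in\mathcal N_\pm\Big(\sqrt{r^2-|\mathbf x|^2}\Big)\quad\text{for almost all }|\mathbf x|<r, \tag{9}$$

where the condition is imposed on each spinor component.

To prove this, set $\tilde A=c_-P_++c_+P_-$ and define

$$\Phi(x,s)=\int d\mu\,\big[A\cos ms+i\tilde A\sin ms\big]\,e^{-itH_m}k(m). \tag{10}$$

Smearing in either $t$ or $s$ gives rapid decay in $m$. Thus $\Phi$ is a distribution on $\mathbb R^5$ that depends continuously on $s$ when smeared in $x$, and on $t$ when smeared in $(\mathbf x,s)$. Since $\langle Jf,k\rangle=\int d^4x\,f^\dagger\Phi(x,0)$, we have $k\perp\mathcal K_\psi(O_r)$ exactly when $\Phi(\cdot,0)$ vanishes on $O_r$.

The Dirac equation and the identity $\gamma^\nu A=\tilde A\gamma^\nu$ give

$$(\gamma^\nu\partial_\nu+\partial_s)\Phi=0. \tag{11}$$

This is a five-dimensional massless Dirac equation, and it implies the wave equation. Write $\mathbf y=(\mathbf x,s)$ and $\hat O_r=\{|t|+|\mathbf y|<r\}$.

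We use the following form of Holmgren's theorem [17, Theorem 8.6.8]. Let $X_1\subset X_2$ be open convex sets such that every characteristic hyperplane meeting $X_2$ also meets $X_1$. Then a distributional solution of a constant-coefficient equation on $X_2$ that vanishes on $X_1$ vanishes on $X_2$.

Suppose that $\Phi(\cdot,0)=0$ on $O_r$. Then $1_{s>0}\Phi$ also solves (11) on $\hat O_r$, and it vanishes for $s<0$. A characteristic hyperplane has the form $t=t_0+\mathbf n\cdot\mathbf y$ with $|\mathbf n|=1$. If it meets $\hat O_r$, then $|t_0|<r$, so it contains points of $\hat O_r$ near $(t_0,\mathbf 0)$ with $s<0$. The theorem gives $1_{s>0}\Phi=0$ on $\hat O_r$.

The same argument applies to $1_{s<0}\Phi$. Hence $\Phi=0$ on $\hat O_r$, and its data at $t=0$ vanish for $|\mathbf y|<r$. Conversely, if these data vanish, finite propagation speed gives $\Phi=0$ on $\hat O_r$, and so $\Phi(\cdot,0)=0$ on $O_r$.

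The data are

$$P_\pm\Phi\big|_{t=0}=\int d\mu\,\big[c_\pm\cos ms+ic_\mp\sin ms\big]P_\pm k(m,\mathbf x). \tag{12}$$

Their even and odd parts in $s$ must vanish separately. The ball $|\mathbf y|<r$ is the union of the cylinders $|s|<a$, $|\mathbf x|^2<r^2-a^2$ with rational $a$. Testing (12) on each cylinder with a countable dense set of functions of $s$ proves (9).

**Equivalence to the Dirac field.** For $c_\pm=1$, the conditions (7) say that $\int d\mu\,g\,e^{ims}$ vanishes on an interval. The masses are positive, so this function extends holomorphically to the upper half-plane. It therefore vanishes identically, and $g=0$.

Thus *every Dirac field has depth zero*, even if its spectrum is continuous. By (9), $\mathcal K_\chi(O_r)$ consists of all $k$ supported in $|\mathbf x|\le r$. Applying (9) to a general $\psi$ now gives

$$\mathfrak F_\psi(O_r)\subset\mathfrak F_\chi(O_r)\quad(r>0),\qquad \mathfrak F_\chi\big(O_{\sqrt{r^2-T^2}}\big)\subset\mathfrak F_\psi(O_r)\quad(r>T). \tag{13}$$

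These inclusions already hold for the subspaces of $\mathcal K$. So each $\psi(f)$ is a norm limit of Dirac fields smeared in the same double cone. If $T=0$, the converse also holds and the local algebras are identical.

To treat $T>0$, consider the algebra generated by all double cones in the slab $|t|<a$. We show that

$$\text{the slab algebra is irreducible for }a>T\text{ and reducible for }a<T. \tag{14}$$

For $a>T$, the subspace $\mathcal K_\psi(O_a)$ contains all $k$ supported in a fixed ball. Its spatial translates span $\mathcal K$, which gives irreducibility.

For $a<T$, take a unit vector $k=g(m)\varphi(\mathbf x)$ with $g\in\mathcal N_+(a)$ and $P_+\varphi=\varphi$. By (9), $\Phi(\cdot,0)$ vanishes on every spatial translate of $O_a$, and hence on the slab. The non-trivial projection $\Psi(k)^\dagger\Psi(k)$ then commutes with every field in the slab. This proves (14).

Unitary maps preserve irreducibility, so equivalent fields have equal depths. Together with (13), this proves our first result: *$\psi$ is equivalent to a Dirac field, of any spectral measure, if and only if $T(\psi)=0$. In that case $\psi$ and $\chi$ have the same local algebras.*

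The depth can also be detected with bilinears alone. Keep only the operators $\psi(f)^\dagger\psi(f')$ with $f,f'$ in a common double cone, acting on states of zero charge. For $a<T$, the projection above is still non-trivial there. Indeed, its vacuum expectation value lies strictly between 0 and 1, because $P_+\,\mathrm{sgn}(H_m)P_+$ has modulus $|\mathbf p|/E<1$.

For $a>T$, tile space by small cubes. The slab algebra contains $\Psi(k)^\dagger\Psi(k')$ for $k,k'$ supported in equal or adjacent cubes. For $k_1\perp k_3$ and $\|k_2\|=1$ we have

$$\big[\Psi(k_1)^\dagger\Psi(k_2),\,\Psi(k_2)^\dagger\Psi(k_3)\big]=\Psi(k_1)^\dagger\Psi(k_3).$$

Following chains of cubes, we obtain all bilinears, and these act irreducibly at fixed charge. So (14) holds for the observables too.

**Mass spectra.** Let $\nu$ be a positive measure of polynomial growth on $\mathbb R$. Its *exponential type* $t(\nu)$ is the supremum of the $a\ge0$ for which some non-zero $g\in L^2(\nu)$ makes the Fourier transform of $g\nu$ vanish on $(-a,a)$. This is half the type used in [14, 15]. As before, $g$ may be taken rapidly decreasing, so a factor $(1+\lambda^2)^{-N}$ in $\nu$ does not change the type.

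Let $\mu_s$ be the sum of $\mu$ and its mirror image. We show that, among fields with spectral measure $\mu$,

$$\max_\psi T(\psi)=t(\mu_s),\qquad \sup_{\psi\ \mathrm{unimodular}}T(\psi)\ge\tfrac12\,t(\mu_s). \tag{15}$$

Both statements remain true when all the spinors are required to lie in one prescribed regular class.

If $0\ne g\in\mathcal N_+(a)$, the even extension of $gc_+$ shows that $t(\mu_s)\ge a$. Hence $T\le t(\mu_s)$.

Equality holds for $c_-=e^{i\theta_0}(m/m_0)c_+$, where the constant $\theta_0$ selects the class. Indeed, for $a<t(\mu_s)$ take a rapidly decreasing $G\neq0$ for which the Fourier transform of $G\mu_s$ vanishes on $(-a,a)$. By passing to its even part, or to $\lambda$ times its odd part, we may assume that $G$ is even. Then $\int d\mu\,G\cos ms=0$ for $|s|<a$. This identity and its derivative are the conditions (7) for $g=G/c_+$.

For the unimodular bound, take $c_+=1$ and $c_-=e^{i\theta_0}\epsilon(m)$, with $\epsilon(m)=\pm1$. The class is again fixed by $\theta_0$. Let $\mu_\epsilon$ be the image of $\mu$ under $m\mapsto\epsilon(m)m$. The conditions (7) combine into $\int d\mu\,g\,e^{i\epsilon ms}=0$, so $T=t(\mu_\epsilon)$.

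We must choose the signs so that half of the type survives. A related splitting theorem is proved in [15] for finite type. We give a probabilistic argument that also covers infinite type.

We need some definitions from [13–15]. Partition $\mathbb R$ into consecutive intervals $I_n$, with 0 as an end point and $|I_n|\to\infty$. Put $\delta_n=\mathrm{dist}(0,I_n)$. The partition is *short* if $\sum_n|I_n|^2/(1+\delta_n^2)<\infty$. A discrete sequence $\Lambda$ is *$d$-uniform* if, on some short partition, the numbers $N_n=\#(\Lambda\cap I_n)$ satisfy $N_n=d|I_n|+o(|I_n|)$ and

$$\sum_n\frac1{1+\delta_n^2}\Bigg[N_n\log|I_n|+\sum_{\lambda\neq\lambda'\in\Lambda\cap I_n}\log\frac{|I_n|}{|\lambda-\lambda'|}\Bigg]<\infty. \tag{16}$$

The terms are non-negative once $|I_n|\ge1$, so (16) is inherited by subsequences. A *weight* is a lower semicontinuous function $W:\mathbb R\to[1,\infty]$ that tends to infinity at $\pm\infty$. We use two results of Poltoratski.

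- **(P1)** Let $\nu$ be a finite measure. If $0<\pi d<t(\nu)$, then for every weight $W\in L^1(\nu)$ there is a $d$-uniform sequence $\Lambda\subset\operatorname{supp}\nu$ with
$$\sum_{\lambda\in\Lambda}\frac{\log W(\lambda)}{1+\lambda^2}<\infty. \tag{17}$$
Conversely, if every such weight admits such a sequence, then $t(\nu)\ge\pi d$. This is [14, Theorem 2], normalized as in [15, Corollary 1].
- **(P2)** If the partition of a $d$-uniform sequence is replaced by a coarser short partition $\{I'_n\}$, then (16) can be restored by deleting $o(|I'_n|)$ points from each $I'_n$ [13], [15, Lemma 2].

We may assume that $\mu$ is finite. Fix $b$ and $d$ with $0<2b<\pi d<t(\mu_s)$. Suppose, for a contradiction, that $t(\mu_\epsilon)<b$ for every $\epsilon$. Divide $(0,\infty)$ into intervals, called cells, such that the cell containing $m$ has length at most $e^{-m^2}$. Let $\epsilon$ be constant on each cell, with independent unbiased random signs.

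We first build weights from approximants, a device due to Bakan [18]. Let $(f_j)$ list a countable dense subset of $C_0(\mathbb R)$, with each element repeated infinitely often. Enumerate the trigonometric polynomials with rational complex coefficients and rational frequencies in $[-b,b]$. By assumption, they are dense in each $L^2(\mu_\epsilon)$. Let $F_j^\epsilon$ be the first one with $\int|F_j^\epsilon-f_j|^2d\mu_\epsilon<2^{-j}$, and set

$$W_\epsilon=1+\sum_{j\geq1}|F_j^\epsilon-f_j|^2. \tag{18}$$

This function is jointly measurable in $\epsilon$ and its argument, and $\int W_\epsilon\,d\mu_\epsilon\le\mu(\mathbb R)+1$. If $W_\epsilon\in L^1(\nu)$ for a finite measure $\nu$, then $F_j^\epsilon-f_j\to0$ in $L^2(\nu)$. The polynomials are then dense in $L^2(\nu)$, so

$$W_\epsilon\in L^1(\nu)\quad\Longrightarrow\quad t(\nu)\le b. \tag{19}$$

The average $U(m)=\mathbb E\,W_\epsilon(\epsilon(m)m)$ belongs to $L^1(\mu)$. By the Vitali–Carathéodory theorem, it is bounded everywhere by a weight in $L^1(\mu_s)$. So (P1) gives a $d$-uniform sequence whose positive part $\{\lambda_j\}$ satisfies

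$$\sum_j\frac{\log U(\lambda_j)}{1+\lambda_j^2}<\infty.$$

By Jensen's inequality, for almost every $\epsilon$ the signed sequence $\Lambda_\epsilon=\{\epsilon(\lambda_j)\lambda_j\}$ satisfies (17) with $W=W_\epsilon$.

Next we show that $\Lambda_\epsilon$ almost surely contains a $d/2$-uniform sequence. Merge consecutive intervals of the partition until the $n$th has length greater than $|n|$. The new partition is short, since each new length is at most $|n|+1$ plus one old length, while $\delta_n$ grows at least quadratically. By (P2), after deleting points, we may work on this partition.

Two points of $I_n$ in the same cell contribute at least $\delta_n^2$ to the bracket in (16). This can happen for only finitely many $n$. For large $n$, the signs of the points in $I_n$ are therefore independent. Hoeffding's inequality and the Borel–Cantelli lemma show that, almost surely, each sign occurs $N_n/2+O(N_n^{2/3})$ times.

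Now partition $\mathbb R$ by the positive intervals $I_n$ and their mirror images, and discard any points at their ends. On this partition $\Lambda_\epsilon$ has density $d/2$ and inherits (16). Call the resulting sequence $\Lambda'$.

Fix an $\epsilon$ with both of these almost sure properties. Let $\nu$ have mass $[(1+\lambda^2)W_\epsilon(\lambda)]^{-1}$ at each $\lambda\in\Lambda'$. Then $W_\epsilon\in L^1(\nu)$, so $t(\nu)\le b$ by (19).

On the other hand, any weight $W\in L^1(\nu)$ obeys $W(\lambda)\le C(1+\lambda^2)W_\epsilon(\lambda)$ on $\Lambda'$, and so satisfies (17) there. By (P1), $t(\nu)\ge\pi d/2>b$. This contradiction completes the proof of (15).

Our second result follows: *all regular spinor fields with spectral measure $\mu$ are equivalent to Dirac fields if and only if $t(\mu_s)=0$. If $t(\mu_s)>0$, each regular class contains a unimodular field that is equivalent to no Dirac field.*

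The criterion is easy to apply.

- If $\int e^{\kappa m}d\mu<\infty$ for some $\kappa>0$, the Fourier transform of $g\mu_s$ is analytic and the type is zero. This covers all bounded spectra, and in particular the theorem of [4].
- For a separated sequence of masses with unit weights, $t(\mu_s)$ is $\pi$ times the interior Beurling–Malliavin density of the symmetrized sequence [14, 19].
- For $m_n=m_0n^\beta$ with $\beta>0$ and unit weights, equivalence therefore holds for all fields exactly when $\beta>1$. For $\beta\le1$, apply the preceding statement to a separated subsequence with bounded gaps.

**Kaluza–Klein towers.** Finally, take unit weights at $m_n=(n+\frac12)/R$, $n\ge0$, and let $c_+=1$, $c_-=e^{i(\theta_0+\tau m)}$. We show that

$$T=\tau/2\qquad(0\le\tau\le\pi R). \tag{20}$$

Set $R=1$. The constant $\theta_0$ drops out of (7). For rapidly decreasing $g\in\mathcal N_+(a)$, the function $G(s)=\sum_ng_ne^{im_ns}$ satisfies

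$$G(s)=-G(-s),\qquad G(\tau+s)=G(\tau-s)\qquad(|s|<a). \tag{21}$$

Suppose that $2a>\tau>0$. The intervals $(-a,a)$ and $(\tau-a,\tau+a)$ overlap, and on the overlap $G(2\tau-s)=-G(-s)$. Holomorphy in the upper half-plane extends this identity to all real $s$.

It follows from (21) that $G(s)+G(-s)$ vanishes on both intervals. This function is even and changes sign under translation by $2\tau$, so it vanishes everywhere. Hence $g=0$ and $T\le\tau/2$. The case $\tau=0$ was treated above.

For $2a<\tau$, define $B_a:L^2(0,a)^2\to\ell^2$ by

$$\big(B_a(h_1,h_2)\big)_n=\int_0^a ds\,\big[h_1(s)\cos m_ns+e^{-i\tau m_n}h_2(s)\sin m_ns\big]. \tag{22}$$

Then $\mathcal N_+(a)$ is the orthogonal complement of the range of $B_a$. The cosines and the sines are each an orthogonal basis of $L^2(0,\pi)$, so $B_a^\dagger B_a=\frac\pi2+C$ with $C$ off-diagonal.

The kernel of $C$ is a linear combination of the distribution

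$$\sum_ne^{-im_nu}=\frac1{2i\sin(u/2)}\qquad(0<u<2\pi)$$

and its conjugate, evaluated at $u=\tau\pm s\pm s'$. These arguments lie in a compact subset of $(0,2\pi)$. The kernel is therefore smooth and $C$ is compact. Hence $B_a$ has closed range and a finite-dimensional null space.

If $\mathcal N_+(a)$ were trivial, $B_a$ would be onto. For $a<a'<\tau/2$, the operator $B_{a'}$ extends $B_a$ to a domain that is larger by infinitely many dimensions. Its null space would be infinite-dimensional, which is impossible. This proves (20).

We obtain our third result: *the fields with $0\le\tau\le\pi R$ are mutually inequivalent, and only the one with $\tau=0$ is equivalent to a Dirac field.* They all act on the same Fock space and carry the same representation of the Poincaré group. Every truncation of the tower to finitely many levels is equivalent to a Dirac field.

## Conclusions

For a single mass, the Lounesto class of a regular spinor field has no physical content [4]. We have determined how far this conclusion extends. For every spectrum with a gap, the field can be expressed locally in terms of one Dirac field. The Dirac field can be recovered locally exactly when the depth vanishes, and this happens for all regular spinors exactly when the symmetrized spectral measure has exponential type zero.

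When the type is positive, the variation of the chiral phase along the spectrum becomes observable. The depth is the threshold half-width of a time slab in which the bilinears generate all observables. It can be non-zero even if every spinor belongs to the second class.

Our results concern generalized free fields without Wigner degeneracy, and we have not treated the renormalization of interactions. For unimodular fields, (15) places the supremum of the depth between $t(\mu_s)/2$ and $t(\mu_s)$. This settles the question of equivalence, but we have not found the exact supremum for a general measure.
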